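\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{ex}[dfn]{Example}
\newtheorem{exs}[dfn]{Examples}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\Rem}{\noindent{\sc Remark. }}
\newcommand{\Proof}{\noindent{\sc Proof. }}
\newcommand{\eop}{\hfill$\square$\par\vspace{3mm}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\iso}{\mathfrak{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Exp}{\operatorname{Exp}}

\title{\bf On integrability of incomplete infinitesimal actions}
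\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\fh$ be an integrable Lie algebroid over an $n$-manifold. Suppose
that the leaves which escape to infinity and whose isotropy has non-zero
centre form a set of $(n-2)$-dimensional Hausdorff measure zero. We prove
that $\fg\ltimes\fh$ is then integrable for every action of an integrable
Lie algebroid $\fg$, and that the exponent $n-2$ is sharp. This extends
three theorems of Moerdijk and Mr\v{c}un. We also determine exactly which
local structures, which types of leaves and which transitive Lie
algebroids force semi-direct products to be integrable.
\end{abstract}

\section*{Introduction}

A Lie algebroid need not come from a Lie groupoid, as Almeida and Molino
discovered \cite{AM}. It is therefore useful to know which constructions
preserve integrability. One of the most basic is the semi-direct product
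$\fg\ltimes\fh$ of Higgins and Mackenzie \cite{HM}, associated to an action
of a Lie algebroid $\fg$ over $M$ on a Lie algebroid $\fh$ over $N$ along a
submersion $q:N\to M$. The difficulty with this construction is that $\fg$
may act by incomplete vector fields.

Extending work of Dazord \cite{D} and Nistor \cite{N}, Moerdijk and
Mr\v{c}un \cite{MM} showed that the semi-direct product of integrable Lie
algebroids is integrable in three cases: if $\fh$ is a foliation, if $q$ is
proper, and if the source-simply connected integral of $\fh$ is
source-compact. They left open whether any such hypothesis is needed.
Crainic and Fernandes \cite{CF} later characterized the integrable Lie
algebroids by means of monodromy groups. They recovered the first of the
three cases, as well as Debord's theorem on almost injective anchors
\cite{De}. Brahic \cite{B} and Brahic and Zhu \cite{BZ} studied general
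extensions of Lie algebroids, under the assumption that there is a
complete Ehresmann connection.

Our aim is to find out which properties of $\fh$ guarantee the
integrability of $\fg\ltimes\fh$ for {\em all} actions of integrable Lie
algebroids. We show that a failure can only be caused by leaves of $\fh$
which contain a path tending to infinity in $N$, and near which all the
isotropy Lie algebras have non-zero centre. Our main theorem says that
these leaves are harmless too, as long as their union has
$(n-2)$-dimensional Hausdorff measure zero, where $n=\dim N$. In each of
the three cases of \cite{MM} this union is empty.

Section 1 contains definitions and examples. In section 2 we recall the
results of \cite{CF} that we use, and show that integrability can be tested
over a dense set of points. In section 3 we prove that a homotopy in
$\fg\ltimes\fh$ which avoids the escaping leaves can be replaced by a
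homotopy in $\fh$.

The main results are in sections 4 and 5. We prove the theorem just
described (Theorem \ref{main}) and a complement for actions of rank one
(Theorem \ref{rankone}). Example \ref{sharp} shows that both are sharp, and
in particular that the question of \cite{MM} has a negative answer. We then
obtain conditions on $\fh$ which are necessary as well as sufficient, in
three settings: for conditions on the local structure of $\fh$ (Theorem
\ref{local}), for conditions on its leaves and isotropy Lie algebras
(Theorem \ref{types}), and for transitive $\fh$ (Theorem
\ref{transitive}). We do not have a single necessary and sufficient
condition which applies globally to every $\fh$.

\section{Lie algebroids and infinitesimal actions}

\subsection{Leaves and centres} \label{sec:leaves}

All maps are smooth. Manifolds are Hausdorff and second countable, with the
exception of the manifolds of arrows of Lie groupoids. We write $I=[0,1]$.

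Let $\fh$ be a Lie algebroid over $N$ with anchor $\rho$. We denote its
isotropy Lie algebra at $y$ by $\iso_y(\fh)=\ker\rho_y$, and the centre of
this Lie algebra by $\fz_y(\fh)$. A section $z$ is {\em central} if
$[Y,z]=0$ for all $Y\in\Gamma\fh$. If $\iso_y(\fh)$ and $\fz_y(\fh)$ have
constant dimension, the centres form a vector bundle $\fz$. The formula
$\nabla_{\rho(Y)}z=[Y,z]$ then defines a flat connection on $\fz$ along the
leaves, whose parallel sections are the central sections. This applies in
particular if $\fh$ is transitive and $N$ is connected (see \cite{Me}).

\begin{dfn}
A leaf $F$ of $\fh$ escapes if there is a path $[0,1)\to F$ which is proper
as a map into $N$. We write $C(\fh)$ for the interior of the set
$\{y\in N\,|\,\fz_y(\fh)\neq0\}$, and $E(\fh)$ for the set of points of
$C(\fh)$ which lie on an escaping leaf.
\end{dfn}

Let $\cH^a$ be the $a$-dimensional Hausdorff measure. Its null sets in a
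manifold do not depend on the choice of a Riemannian metric.

\begin{dfn}
A subset $A$ of an $n$-manifold is thin if $\cH^{n-2}(A)=0$. For $n\leq2$
this is to mean that $A$ is empty.
\end{dfn}

We need two standard facts, valid for $a\geq0$. If $A\subset\RR^d$ is
$\cH^a$-null, then $A\times\RR^k$ is $\cH^{a+k}$-null, as one sees by
covering with cubes. Hence the inverse image of a thin set under a
submersion is thin. Secondly, if $A\subset\RR^d\times\RR^k$ is
$\cH^{a+k}$-null, then $A\cap(\RR^d\times\{t\})$ is $\cH^a$-null for almost
every $t$ (Eilenberg's inequality, \cite[Theorem 7.7]{Ma}).

\begin{exs} \rm \label{basic}
(i) If $\fh$ is a foliation, or more generally if $\fz_y(\fh)=0$ on a dense
set, then $C(\fh)$ is empty.

(ii) A leaf with compact closure does not escape. Thus $E(\fh)$ is empty
if $\fh$ is a bundle of Lie algebras, if its leaves lie in the fibres of a
proper map, or if it has an integral with compact source fibres.

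(iii) For a manifold $S$, let $S\times\fh$ be the trivial family with fibre
$\fh$, that is, the product of $\fh$ with the zero algebroid over $S$. Then
$E(S\times\fh)=S\times E(\fh)$, and this set is thin if $E(\fh)$ is.
\end{exs}

\subsection{Semi-direct products} \label{sec:sdp}

A {\em derivation} of $\fh$ is a derivation $D$ of the Lie algebra
$\Gamma\fh$ together with a vector field $V$ on $N$, such that
$D(fY)=fD(Y)+V(f)Y$ and $\rho(DY)=[V,\rho(Y)]$. It corresponds to a linear
vector field on $\fh$. The flow $\Phi_t$ of this vector field covers the
flow $\varphi_t$ of $V$, and is an isomorphism between the restrictions of
$\fh$ to the domain and to the image of $\varphi_t$.

Let $\fg$ be a Lie algebroid over $M$, and $q:N\to M$ a surjective
submersion with $dq\circ\rho=0$. An {\em action} of $\fg$ on $\fh$ along
$q$ is a $C^\infty(M)$-linear Lie algebra homomorphism
$X\mapsto(\nabla_X,R(X))$ from $\Gamma\fg$ to the derivations of $\fh$,
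such that $R(X)$ is $q$-related to $\rho(X)$. The semi-direct product
$\fk=\fg\ltimes\fh$ is the bundle $q^*\fg\oplus\fh$, with anchor
$\rho(X\oplus Y)=R(X)+\rho(Y)$ and bracket determined by
$$[X\oplus Y,X'\oplus Y']=[X,X']\oplus([Y,Y']+\nabla_XY'-\nabla_{X'}Y)$$
for $X,X'\in\Gamma\fg$ and $Y,Y'\in\Gamma\fh$. The projection
$\pi:\fk\to\fg$ is a morphism over $q$ with kernel $\fh$. Conversely, a
fibrewise surjective morphism $\fk\to\fg$ over $q$ is of this form whenever
it admits a $C^\infty(M)$-linear lifting $\Gamma\fg\to\Gamma\fk$ which
preserves brackets \cite[Section 4.2]{MM}.

We call the sections $\xi=X\oplus Y$ {\em projectable}. They span $\fk$,
and the flows of the derivations $\ad\xi$ of $\fk$ restrict to local
automorphisms of $\fh$. It follows that $C(\fh)$ is a union of leaves of
$\fk$.

Actions can be pulled back along a morphism $\Omega:T\RR^k\to\fg$ with base
map $\gamma$. The fibred product \cite{HM}
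$$\fk'=T\RR^k\times_{\fg}\fk\qquad\mbox{over}\qquad N'=\RR^k\times_MN$$
is a semi-direct product $T\RR^k\ltimes\fh'$. Here $\fh'=\gamma^*\fh$ is
the family whose fibre $\fh'_p$ at $p\in\RR^k$ is the restriction of $\fh$
to $q^{-1}(\gamma(p))$. The coordinate vector fields $\partial_j$ act by
commuting derivations $(D_j,V_j)$. The linear vector field of $D_j$ on
$\fh'\subset\RR^k\times\fh$ has first component $\partial_j$, and its second
component is given by the action of $\Omega(\partial_j)$. In particular,
if $\Omega(\partial_j)$ vanishes on a segment parallel to the $j$-th axis,
then the flow of $D_j$ over this segment is the identity of the fibre.
Since the fibres of $q$ are closed, a leaf of $\fh'$ escapes if and only if
the corresponding leaf of $\fh$ does.

\section{Monodromy}

\subsection{Paths and monodromy groups}

Let $\fa$ be a Lie algebroid over $N$. An {\em $\fa$-path} is a morphism
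$TI\to\fa$. A {\em homotopy} between two $\fa$-paths is a morphism
$\Psi:T(I^2)\to\fa$ which restricts to these paths on two opposite sides of
the square, and to zero paths on the other two. A path is homotopic to its
reparametrizations. Choose a non-decreasing map $\tau:\RR\to I$ with
$\tau(0)=0$ and $\tau(1)=1$. By composing with $d(\tau\times\tau)$, we shall
always arrange that a homotopy is defined on $T\RR^2$ and that its base map
$\psi$ satisfies $\psi(\RR^2)=\psi(I^2)$.

An element $v\in\iso_y(\fa)$ can be viewed as a constant $\fa$-path. Let
$\cM_y(\fa)$ be the set of those $v$ which are null-homotopic, i.e.\
homotopic to the zero path. The {\em monodromy group} at $y$ is
$\cN_y(\fa)=\cM_y(\fa)\cap\fz_y(\fa)$. The following statement collects what
we use from sections 1--4 of \cite{CF}.

\begin{theo}[Crainic--Fernandes] \label{cf}
Let $\fa$ be a Lie algebroid over $N$.
\begin{enumerate}
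\item[(i)] The homotopy classes of $\fa$-paths form a groupoid, functorial
in $\fa$. If $\fa$ is integrable, this groupoid with the quotient topology
is its source-simply connected integral.
\item[(ii)] The algebroid $\fa$ is integrable if and only if some
neighbourhood of the zero section contains no non-zero element of any
$\cN_y(\fa)$.
\item[(iii)] Let $L$ be the leaf through $y$. There is a natural
homomorphism $\partial$ from $\pi_2(L,y)$ to the centre of the simply
connected Lie group of $\iso_y(\fa)$, and $v\in\cM_y(\fa)$ if and only if
$\exp v$ lies in the image of $\partial$.
\item[(iv)] The homotopy classes are the leaves of a foliation of
codimension $\dim N+\operatorname{rank}\fa$ on the Banach manifold of
$\fa$-paths of class $C^1$. For a connection on $\fa$, let $\Exp(w)$ be the
parallel $\fa$-path with initial value $w$. The map $\Exp$ is defined and
transversal to this foliation near the zero section.
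\end{enumerate}
\end{theo}

\Rem
The exponential map of a simply connected Lie group is injective on the
centre of its Lie algebra. Hence $\cN_y(\fa)=0$ if $\pi_2(L)=0$, and in
particular if $\dim L\leq1$.

\begin{ex} \rm \label{aomega}
For a closed $2$-form $\omega$ on $N$, let $\fa_\omega=TN\oplus\RR$ with
the bracket
$$[X\oplus a,X'\oplus a']=[X,X']\oplus(X(a')-X'(a)+\omega(X,X'))\;.$$
If $N$ is connected, the monodromy group of $\fa_\omega$ is the group of
periods of $\omega$ over $\pi_2(N)$ \cite{AM,CF}.
\end{ex}

\subsection{Monodromy over a dense subset}

Small elements of the monodromy groups persist at nearby points. The
argument below is taken from the proof of the main theorem of \cite{CF} and
from the treatment there of Debord's theorem. We give it in the form that
we need.

\begin{lem} \label{persist}
There is an open neighbourhood $W$ of the zero section of $\fa$ such that
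every $v\in W\cap\cM_y(\fa)$ extends to a local section $\sigma$ with
$\sigma(y')\in\cN_{y'}(\fa)$ for all $y'$ near $y$. In particular
$v\in\cN_y(\fa)$.
\end{lem}

\Proof
It suffices to find such a neighbourhood of a given zero vector $0_{y_0}$.
Trivialize $\fa$ over a chart around $y_0$, and take a connection which is
trivial over a compact ball $K$ centred at $y_0$. For $(y,w)$ close to
$(y_0,0)$ we have $\Exp(y,w)(t)=(c(t),w)$, where $c(0)=y$ and
$\dot c=\rho(c,w)$. Let $W$ be a product neighbourhood of $(y_0,0)$ on
which $\Exp$ is transversal, and so small that for $(y,w)\in W$ the
following hold: the path $c$ stays in $K$, the derivative of the vector
field $\rho(\cdot,w)$ has norm at most $1/2$ on $K$, and $\ad w$ has norm
at most $1/2$ on $\iso_y(\fa)$ if $w\in\iso_y(\fa)$.

Suppose that $(y,w)\in W$ and that $\Exp(y,w)$ is null-homotopic. Then $c$
is closed, so $\dot c$ has mean zero and
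$$\max|\dot c|\leq\max|\ddot c|\leq\tfrac12\max|\dot c|\;.$$
Thus $c$ is constant and $w\in\cM_y(\fa)$. Theorem \ref{cf} (iii) gives
$e^{\ad w}=1$, and the bound on $\ad w$ gives $\ad w=0$. Hence
$w\in\cN_y(\fa)$.

Now let $v\in W\cap\cM_y(\fa)$. The paths $\Exp(0_y)$ and $\Exp(v)$ lie on
the same leaf of the foliation of Theorem \ref{cf} (iv). Holonomy along
this leaf gives a diffeomorphism $h$ from a neighbourhood of $0_y$ onto a
neighbourhood of $v$ in $W$, such that $h(0_y)=v$ and $\Exp(h(w))$ is
homotopic to $\Exp(w)$. Homotopic paths start at the same point, so
$\sigma(y')=h(0_{y'})$ is a section. It has the required property by the
previous paragraph.
\eop

We say that an open neighbourhood of the zero section is {\em free of
monodromy} if it contains no non-zero element of any $\cM_y(\fa)$. By the
lemma, $\fa$ is integrable if and only if such a neighbourhood exists.

\begin{prop} \label{dense}
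If there is an open neighbourhood $U$ of the zero section of $\fa$ with
$U\cap\cN_y(\fa)=0$ for a dense set of points $y$, then $\fa$ is
integrable.
\end{prop}

\Proof
A non-zero element of $U\cap W\cap\cM_y(\fa)$ would give, by Lemma
\ref{persist}, a non-zero element of $U\cap\cN_{y'}(\fa)$ for every $y'$
near $y$. So $U\cap W$ is free of monodromy.
\eop

\begin{cor} \label{reduce}
Let $\fk=\fg\ltimes\fh$ with $\fg$ integrable. If there is an open
neighbourhood $U$ of the zero section of $\fh$ with $U\cap\cN_y(\fk)=0$ for
a dense set of points $y$, then $\fk$ is integrable.
\end{cor}

\Proof
Let $U'\subset\fg$ be free of monodromy, and consider the neighbourhood
$\{X\oplus Y\,|\,X\in U',\,Y\in U\}$ of the zero section of $\fk$. If it
contains $v\in\cN_y(\fk)$, then $\pi(v)\in U'\cap\cM_{q(y)}(\fg)=0$, so
$v\in U$. Now apply Proposition \ref{dense}.
\eop

\Rem
The set $\fh\cap\cN_y(\fk)$ is contained in $\fz_y(\fh)$, because its
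elements commute with $\iso_y(\fk)\supset\iso_y(\fh)$.

\section{Homotopies in semi-direct products}

\subsection{Flows of derivations}

Let $(D,V)$ be a derivation of a Lie algebroid $\fh$, with flows $\Phi_t$
and $\varphi_t$. A path in a leaf is the base of an $\fh$-path. So if
$\varphi_t$ is defined along such a path, it maps the path into a leaf. In
general $\varphi_t$ is defined only on a part of a leaf. We show that this
defect is always due to an escaping leaf.

\begin{lem} \label{flow}
Let $c:[0,T]\to N$ be a path with $\dot c(t)=V_{c(t)}+\rho(b(t))$ for some
path $b$ in $\fh$ over $c$, and let $F_t$ be the leaf through $c(t)$. If
none of the leaves $F_t$ escapes, then $\varphi_T$ is defined on all of
$F_0$ and maps it onto $F_T$.
\end{lem}

\Proof
Assume first that $c$ is an integral curve of $V$. Let $\sigma:I\to F_0$ be
a path starting at $c(0)$, and let $e(r)\in(0,\infty]$ be the forward
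lifetime of the integral curve through $\sigma(r)$. The function $e$ is
lower semi-continuous. It therefore has a minimum $T'>0$, attained at a
smallest point $r_0$. Suppose that $T'\leq T$. Then $r_0>0$, and
$$r\mapsto\varphi_{T'}(\sigma(r))\;,\qquad 0\leq r<r_0\;,$$
is a path in $F_{T'}$. This leaf does not escape, so there is a sequence
$r_i\to r_0$ along which the path converges to a point $x\in N$. Choose
$0<\delta<T'$ such that $\varphi_{-\delta}$ is defined near $x$. Then
$$\varphi_{T'-\delta}(\sigma(r_0))=\lim_i\varphi_{T'-\delta}(\sigma(r_i))
=\varphi_{-\delta}(x)\;.$$
Thus the integral curve through $\sigma(r_0)$ reaches $x$ at time $T'$,
which contradicts $e(r_0)=T'$. We conclude that $\varphi_T$ is defined on
$F_0$ and maps it into $F_T$. The same argument for $-V$ shows that it maps
$F_0$ onto $F_T$.

In the general case fix $t_0$. For $t$ near $t_0$, the path
$c'(t)=\varphi_{t_0-t}(c(t))$ has derivative $\rho(\Phi_{t_0-t}b(t))$, so it
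lies in $F_{t_0}$. After restricting to a smaller interval, all the maps
$\varphi_{t-t_0}$ are defined along $c'$. Hence $\varphi_{t-t_0}(c(t_0))$
lies on the same leaf as $\varphi_{t-t_0}(c'(t))=c(t)$. The first case,
applied to the integral curve through $c(t_0)$, shows that
$\varphi_{t-t_0}$ is defined on $F_{t_0}$ and maps it onto $F_t$. This
property of the pair $(t_0,t)$ is thus an equivalence relation on $[0,T]$
with open classes, and so it holds for $(0,T)$.
\eop

\subsection{Straightening of homotopies}

For a complete action, parallel transport trivializes the pull-back of
$\fh$ to a square, cf.\ \cite{MM,B}. Lemma \ref{flow} provides enough of
this trivialization without completeness.

\begin{prop} \label{straight}
Let $\Psi$ be a homotopy in $\fk=\fg\ltimes\fh$ between two $\fh$-paths. If
its base map $\psi$ meets no escaping leaf of $\fh$, then the two paths are
homotopic in $\fh$.
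\end{prop}

\Proof
Pull the action back along $\Omega=\pi\circ\Psi$, as in Section
\ref{sec:sdp}. We obtain a morphism
$$\Psi'=(\mathrm{id},\Psi):T\RR^2\longrightarrow\fk'=T\RR^2\ltimes\fh'$$
over the section $\psi'(p)=(p,\psi(p))$ of $N'\to\RR^2$. If we write
$\Psi'(\partial_j)=\partial_j\oplus b_j$, then
$\partial_j\psi'=V_j+\rho(b_j)$. Let $F_p$ be the leaf of $\fh'$ through
$\psi'(p)$, and let $\Phi^j$ be the flow of $D_j$. None of the leaves $F_p$
escapes. Applying Lemma \ref{flow} to $\pm D_1$ and then to $\pm D_2$, we
see that for each $p=(p_1,p_2)$ the map
$$\Theta_p=\Phi^2_{p_2}\circ\Phi^1_{p_1}$$
is defined over $F_0$, and that its base map sends $F_0$ onto $F_p$.

Let $J=(-1,2)$. Since $\bar J^2$ is compact, there is an open neighbourhood
$O$ of $F_0$ in the fibre of $N'$ at $0$ over which $\Theta_p$ is defined
for all $p\in J^2$. These maps form an isomorphism $\Theta$ from the
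trivial family $J^2\times\fh|_O$ onto the restriction of $\fh'$ to an open
set $O'$ containing $\psi'(J^2)$. Since $D_1$ and $D_2$ commute, $\Theta$
carries $\partial_j$ to $D_j$ for both $j=1$ and $j=2$. It therefore
extends to an isomorphism of Lie algebroids
$$T(J^2)\times\fh|_O\cong\fk'|_{O'}\;.$$
Composing $\Psi'$ with the projection onto the second factor gives a
morphism $\Psi'':T(J^2)\to\fh$, with
$\Psi''(\partial_j)=\Theta_p^{-1}b_j$ at $p$.

The restriction of $\Psi$ to each side of $I^2$ is an $\fh$-path, so
$\Omega$ vanishes on the vectors tangent to the sides. Hence $\Theta_p$ is
constant along each side, and is the inclusion of $\fh|_O$ for all
$p\in\partial I^2$. Thus $\Psi''$ restricts to the same four paths as
$\Psi$, and is the required homotopy.
\eop

\section{Integrability of semi-direct products}

\subsection{Actions on algebroids with few escaping leaves}

\begin{theo} \label{main}
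Let $\fh$ be an integrable Lie algebroid such that $E(\fh)$ is thin. Then
$\fg\ltimes\fh$ is integrable for every action of an integrable Lie
algebroid $\fg$ on $\fh$.
\end{theo}

\Proof
Put $\fk=\fg\ltimes\fh$ and $E=E(\fh)$, and let $U\subset\fh$ be free of
monodromy. By Corollary \ref{reduce}, it suffices to show that
$U\cap\cN_y(\fk)=0$ for a dense set of points $y$. This holds if
$\fz_y(\fh)=0$, and the closure of the set of such points is
$N\setminus C(\fh)$. It also holds if $y$ lies on a leaf of $\fk$ of
dimension at most one. The rank of the anchor of $\fk$ is locally constant
on a dense open set. So it remains to consider, for each $d\geq2$, the open
set $C_d$ of points of $C(\fh)$ near which this rank equals $d$. The set
$C_d$ is a union of leaves of $\fk$, and these form a regular foliation.

We first show that almost every point of $C_d$ lies on a leaf $L$ of $\fk$
for which $E\cap L$ is thin in $L$. Take a countable foliation atlas of
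$C_d$. In each chart, Eilenberg's inequality shows that the plaques $P$
with $\cH^{d-2}(E\cap P)>0$ form a null subset of the transversal. Plaques
on a common leaf are related by one of countably many local diffeomorphisms
of the transversals. Hence the leaves containing such a plaque fill a null
subset of $C_d$. Any other leaf is a countable union of plaques in which
$E$ is thin.

Let $L$ be one of these other leaves, and let $v\in U\cap\cN_y(\fk)$ with
$y\in L$. We have to prove that $v=0$. Choose a null-homotopy $\Psi$ of $v$
in $\fk$, with base map $\psi:\RR^2\to L$. Choose projectable sections
$\xi_1,\ldots,\xi_m$ which span $\fk$ over the compact set $\psi(\RR^2)$,
and let $\Lambda^j$ be the flow of $\ad\xi_j$. For $\theta$ in a small ball
$B\subset\RR^m$ around $0$, the composition
$$\Lambda_\theta=\Lambda^1_{\theta_1}\circ\cdots\circ\Lambda^m_{\theta_m}$$
is a local automorphism of $\fk$ defined near $\psi(\RR^2)$. It preserves
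$\fh$, and its base map $\lambda_\theta$ preserves $L$. We take $B$ so small
that $\Lambda_\theta v\in U$ for all $\theta\in B$, and that
$$B\times\RR^2\longrightarrow L\;,\qquad
(\theta,p)\mapsto\lambda_\theta(\psi(p))\;,$$
is a submersion. The inverse image of $E\cap L$ is thin in $B\times\RR^2$,
which means that it is $\cH^m$-null. Its projection to $B$ therefore has
Lebesgue measure zero.

Take $\theta$ outside this projection. Then $\Lambda_\theta\circ\Psi$ is a
null-homotopy of $\Lambda_\theta v$ whose base map avoids $E$. Since
$L\subset C(\fh)$, it avoids all escaping leaves of $\fh$. By Proposition
\ref{straight}, $\Lambda_\theta v$ is null-homotopic in $\fh$. As it lies in
$U$, it is zero, and so is $v$.
\eop

\begin{cor} \label{cases}
Let an integrable Lie algebroid $\fg$ act on an integrable Lie algebroid
$\fh$ along $q:N\to M$. Then $\fg\ltimes\fh$ is integrable in each of the
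following cases:
\begin{enumerate}
\item[(i)] the isotropy of $\fh$ has trivial centre on a dense subset of
$N$;
\item[(ii)] the fibres of $q$ are compact outside a thin subset of $M$;
\item[(iii)] the leaves of $\fh$ have compact closure outside a thin subset
of $N$.
\end{enumerate}
\end{cor}

\Rem
These cases contain the integrability statements of Theorem 5.1, Corollary
5.4 and Theorem 5.7 of \cite{MM}, respectively. (The proofs in \cite{MM}
also construct the integrals explicitly, which ours does not.) In case (ii)
there need not be a complete connection, since compact and non-compact
fibres may occur over the same leaf of $\fg$. The theorem does not extend
to non-split extensions: every $\fa_\omega$ is an extension of $TN$ by a
bundle of Lie algebras.

\subsection{Actions of Lie algebroids of rank one}

If $\fg$ has rank one, the hypothesis on escaping leaves can be replaced by
a separation property. The proof follows the idea of Novikov's argument
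that a compressible leaf of a codimension one foliation gives rise to a
vanishing cycle \cite{No}.

\begin{theo} \label{rankone}
Suppose that $\fh$ has a Hausdorff source-simply connected integral $H$.
Then $\fg\ltimes\fh$ is integrable for every action of a Lie algebroid
$\fg$ of rank one.
\end{theo}

\Proof
The algebroid $\fg$ is integrable by Theorem \ref{cf}. Let $G$ be its
source-simply connected integral. By Corollary \ref{reduce}, it suffices to
show that an element $v\in\iso_y(\fh)$ which has a null-homotopy $\Psi$ in
$\fk=\fg\ltimes\fh$ is null-homotopic in $\fh$.

The morphism $\pi\circ\Psi$ integrates to a morphism from the pair groupoid
of $\RR^2$ to $G$. Hence $\pi\circ\Psi=\Omega\circ df$, where $f$ maps
$\RR^2$ to a source fibre of $G$, which we identify with $\RR$, and
$\Omega:T\RR\to\fg$ is given by right translation. The function $f$ is
constant on $\partial I^2$. Pull the action back along $\Omega$. We obtain
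a single derivation of $\fh'$, with flow $\Phi_t$, and a morphism
$$\Psi'=(df,\Psi):T\RR^2\longrightarrow\fk'=T\RR\ltimes\fh'\;.$$
Paths and homotopies in a family stay in one fibre. So an $\fh'$-path is
null-homotopic if and only if its image in $\fh$ is.

Let $a$ be an $\fh'$-path such that $\Phi_t\circ a$ is defined for all $t$
in an interval. We claim that either all or none of these paths are
null-homotopic. The set of $t$ for which $\Phi_t\circ a$ is null-homotopic
is open, since the flow is defined for a short time over the compact base
of a null-homotopy. It is closed, since the class of $\Phi_t\circ a$ in $H$
depends continuously on $t$, and the units form a closed subset of the
Hausdorff groupoid $H$. This proves the claim.

Choose $\delta>0$ such that $\Phi_t$ is defined over the image of the base
map of $\Psi'$ for $|t|\leq\delta$. By Sard's theorem there are regular
values $r_0<\cdots<r_k$ of $f$, different from $f(\partial I^2)$, with
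$r_{j+1}-r_j<\delta$ and $f(I^2)\subset(r_0,r_k)$. Their inverse images in
$I^2$ are finitely many disjoint circles, which cut $I^2$ into compact
connected regions. Each region $P$ is bounded by one outer curve and a
finite, possibly empty, set of inner circles. On each of these curves $f$
is constant, so $\Psi'$ restricts to an $\fh'$-loop. Call the curve trivial
if this loop is null-homotopic.

Consider a region $P$, with $f(P)\subset[r_j,r_{j+1}]$ say. Over the open
set of points of $N'$ whose flow line reaches the fibre at $r_j$, the flow
identifies $\fk'$ with the restriction of $T\RR\times\fh'_{r_j}$ to an open
set. Composing $\Psi'$ with the second projection gives a morphism
$TP\to\fh'_{r_j}\subset\fh$, and hence a functor from the fundamental
groupoid of $P$ to $H$. On each boundary curve this morphism equals
$\Phi_t\circ\Psi'$ for a constant $t$ with $|t|\leq\delta$. In $\pi_1(P)$
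the outer curve is a product of conjugates of the inner circles. By the
claim, it is therefore trivial if all the inner circles are.

By induction, starting from the innermost regions, all the curves are
trivial. For the curve $\partial I^2$ this says that $v$ is null-homotopic
in $\fh$.
\eop

\subsection{A non-integrable semi-direct product}

\begin{ex} \rm \label{sharp}
Let $J\subset S^1$ be a closed arc, and let
$$N=(\mathbb{C}\times S^1)\setminus(\{0,1\}\times J)\;,$$
with coordinates $(w,\theta)$. Choose a function $\chi$ on $S^1$ with
support in the interior of $J$ and with integral $1/2\pi$. The form
$$\omega=\chi(\theta)\,d\theta\wedge\bigl(d\arg w+\sqrt2\,d\arg(w-1)\bigr)$$
is smooth and closed on $N$. Its integrals over the boundaries of small
solid cylinders around the two deleted arcs are $\pm1$ and $\pm\sqrt2$. By
Example \ref{aomega}, $\fa_\omega$ is not integrable. Since $\omega$
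vanishes on $\ker d\theta$, this algebroid is a semi-direct product in two
ways.

(i) The coordinate vector fields of $\mathbb{C}=\RR^2$ commute in
$\fa_\omega$, and they normalize $\fh=\RR\partial_\theta\oplus\RR$. Thus
$\fa_\omega=\RR^2\ltimes\fh$. The algebroid $\fh$ is the direct product of a
one-dimensional foliation with the Lie algebra $\RR$. It is integrated by
the product of the flow groupoid of $\partial_\theta$ with $\RR$, which is
Hausdorff and source-simply connected. So Theorem \ref{rankone} fails in
rank two.

All the leaves of $\fh$ are circles, except for two open arcs, and these
form $E(\fh)$. Taking the product with a torus as in Example \ref{basic}
(iii), we obtain for each $n\geq3$ a non-integrable semi-direct product in
which $E(\fh)$ is a submanifold of codimension two with
$\cH^{n-2}(E(\fh))<\infty$. So in Theorem \ref{main} one can neither
increase the exponent, nor replace measure zero by finite measure.

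(ii) The section $\partial_\theta$ normalizes $\fh_1=\ker d\theta\oplus\RR$,
so $\fa_\omega=\RR\ltimes\fh_1$. The algebroid $\fh_1$ is integrated by the
Hausdorff groupoid $(N\times_{S^1}N)\times\RR$. So in Theorem \ref{rankone}
it is not enough that some integral is Hausdorff.
\end{ex}

\section{Universally integrable Lie algebroids}

\subsection{Actions constructed from central sections}

A Lie algebroid may have only integrable semi-direct products merely
because it admits few actions. To obtain converses to Theorem \ref{main} we
therefore allow parameters.

\begin{dfn}
A Lie algebroid $\fh$ is universally integrable if
$\fg\ltimes(S\times\fh)$ is integrable for every manifold $S$ and every
action of an integrable Lie algebroid $\fg$ on $S\times\fh$.
\end{dfn}

By Theorem \ref{main} and Example \ref{basic} (iii), an integrable Lie
algebroid with thin $E(\fh)$ is universally integrable. In the opposite
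direction we have the following construction.

\begin{prop} \label{bad}
Suppose that $\fh$ has a central section $z$ which is not identically zero,
and that $\rho(Y)(u)=1$ for some $Y\in\Gamma\fh$ and some bounded function
$u$ on $N$. Let $\fg$ be the foliation of $S=S^2\times\RR$ by spheres. Then
there is an action of $\fg$ on $S\times\fh$, along the projection to $S$,
whose semi-direct product is not integrable.
\end{prop}

\Proof
Let $\omega$ be an area form on $S^2$ of total area one, and let $s$ be the
coordinate on $\RR$. Denote by $[\;,\,]_0$ the bracket of the product
$\fg\times\fh$, and by $\pi$ its projection to $\fg$. The section $z$ is
central in this product and $s\omega$ is a closed form on $\fg$. Hence
$$[\xi,\xi']=[\xi,\xi']_0+s\,\omega(\pi\xi,\pi\xi')\,z$$
defines a Lie algebroid $\fk$ with the same bundle and anchor. The map
$\pi:\fk\to\fg$ is a morphism with kernel $S\times\fh$.

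Take $y\in N$ with $z(y)\neq0$. Over $S^2\times\{s\}\times\{y\}$, the bundle
$TS^2\oplus\RR z(y)$ is a subalgebroid isomorphic to $\fa_{s\omega}$. Thus
$s\,z(y)\in\cM_{(p,s,y)}(\fk)$ for $p\in S^2$. Letting $s$ tend to $0$, we
see that $\fk$ is not integrable.

It remains to find a lifting $\Gamma\fg\to\Gamma\fk$ which preserves
brackets. After rescaling $u$ and $Y$ we may assume that $|u|<1$. Let $f$ be
a function on $S^2$ with values $\pm3$ at the poles $p_\pm$, and put
$$X^h=X+X(f)\,Y\;,\qquad X\in\Gamma\fg\;.$$
Then $[X^h,X'^h]_0=[X,X']^h$ and $\rho(X^h)(f-u)=0$. Choose a function
$\chi$ on $\RR$ which equals $1$ on $[1,\infty)$ and $0$ on $(-\infty,-1]$.
The function $\kappa=\chi(f-u)$ on $S\times N$ is annihilated by every
$\rho(X^h)$. It equals $1$ where $f>2$, and $0$ where $f<-2$. Let
$\eta_\pm$ be a primitive of $\omega$ on $S^2\setminus\{p_\mp\}$. Then
$$\eta(X)=\kappa\,\eta_+(X)+(1-\kappa)\,\eta_-(X)$$
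is a smooth function on all of $S\times N$, and
$$\rho(X^h)(\eta(X'))-\rho(X'^h)(\eta(X))-\eta([X,X'])=\omega(X,X')\;.$$
The lifting $i(X)=X^h-s\,\eta(X)z$ is $C^\infty(S)$-linear, and
\begin{align*}
[i(X),i(X')]&=[X,X']^h+s\bigl(\omega(X,X')-\rho(X^h)(\eta(X'))
+\rho(X'^h)(\eta(X))\bigr)z\\
&=[X,X']^h-s\,\eta([X,X'])z=i([X,X'])\;.
\end{align*}
Therefore $\fk\cong\fg\ltimes(S\times\fh)$.
\eop

\subsection{Local and leafwise conditions}

Being a foliation is a local property of $\fh$. The next theorem identifies
the weakest local property which can take its place.

\begin{theo} \label{local}
For a Lie algebroid $\fh$ over $N$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\fh|_O$ is universally integrable for every open set
$O\subset N$;
\item[(ii)] the points $y$ with $\rho_y=0$ or $\fz_y(\fh)=0$ are dense in
$N$.
\end{enumerate}
If (ii) fails, then some $\fh|_O$ is integrable but not universally
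integrable.
\end{theo}

\Proof
Assume (ii). This condition is inherited by open subsets, so it suffices to
treat $\fh$ itself. The monodromy groups vanish on a dense set, so $\fh$ is
integrable by Proposition \ref{dense}. The anchor vanishes on a dense
subset of $C(\fh)$, hence on all of it. Thus the leaves in $C(\fh)$ are
points, $E(\fh)$ is empty, and Theorem \ref{main} applies.

If (ii) fails, there is a non-empty open set on which both $\rho_y$ and
$\fz_y(\fh)$ are non-zero. By semi-continuity we can shrink it so that
first the rank of $\rho$, and then the dimension of $\fz_y(\fh)$, is
constant. Let $O$ be a foliation chart in this set which is a bounded cube.
The leaves of $\fh|_O$ are contractible, so $\fh|_O$ is integrable.
Parallel transport in $\fz$ from a transversal gives a non-zero central
section over $O$. Let $u$ be one of the coordinates along the leaves, and
let $Y$ be a section with $\rho(Y)=\partial/\partial u$. Proposition
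\ref{bad} shows that $\fh|_O$ is not universally integrable.
\eop

Define the {\em type} of a leaf to be the pair $(F,\fl)$ consisting of the
leaf as an abstract connected manifold and its isotropy Lie algebra, both
up to isomorphism.

\begin{theo} \label{types}
Let $\mathcal{T}$ be any collection of such pairs. The following are
equivalent:
\begin{enumerate}
\item[(i)] $\fg\ltimes\fh$ is integrable whenever $\fg$ and $\fh$ are
integrable and all leaves of $\fh$ have their type in $\mathcal{T}$;
\item[(ii)] for each $(F,\fl)\in\mathcal{T}$, the manifold $F$ is compact or
the centre of $\fl$ is trivial.
\end{enumerate}
\end{theo}

\Proof
If (ii) holds, then $E(\fh)$ is empty for the algebroids in (i), and Theorem
\ref{main} applies. Conversely, let $(F,\fl)\in\mathcal{T}$, where $F$ is
not compact and $\fl$ has non-zero centre. A connected non-compact manifold
carries a function $u$ without critical points \cite{Hi}. We may assume
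that $u$ is bounded, by composing it with $\arctan$, and we can choose a
vector field $Y$ with $Y(u)=1$. Proposition \ref{bad} thus applies to
$TF\times\fl$. The algebroid $S\times(TF\times\fl)$ is integrable and all its
leaves have type $(F,\fl)$, so (i) fails.
\eop

\subsection{Transitive Lie algebroids}

For an individual transitive Lie algebroid, the answer also involves the
holonomy of the bundle of centres.

\begin{theo} \label{transitive}
An integrable transitive Lie algebroid $\fh$ over a connected manifold $N$
is universally integrable if and only if $N$ is compact or $\fh$ has no
non-zero central section.
\end{theo}

\Proof
If $N$ is compact, then $E(\fh)$ is empty. If $N$ is not compact and there
is a non-zero central section, we apply Proposition \ref{bad} to a bounded
function without critical points, as in the previous proof.

Suppose now that the flat bundle $\fz$ has no non-zero parallel section,
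and fix $y\in N$. There are finitely many loops at $y$ whose holonomies
$T_1,\ldots,T_k$ have no common non-zero fixed vector in $\fz_y$. Since
$\cN_y(\fh)$ is discrete, there is an open neighbourhood $B$ of $0$ in
$\fz_y$ such that
\begin{equation} \label{eq}
v\in B\ \mbox{ and }\ T_jv-v\in\cN_y(\fh)\ \mbox{ for all }j
\qquad\Longrightarrow\qquad v=0\;.
\end{equation}

Let $\fk=\fg\ltimes(S\times\fh)$, with $\fg$ integrable. Each vector field
$R(X)$ preserves the foliation of $S\times N$ by the copies of $N$, so it
projects to $S$. The leaves of $\fk$ are therefore products $O\times N$.

Given a path $\ell$ in $N$, choose a compactly supported time-dependent
section $Y_t$ of $\fh$ with $\rho(Y_t)_{\ell(t)}=\dot\ell(t)$. View $Y_t$ as
a section of $\fk$ which is constant along $S$. The time one flow of
$\ad Y_t$ is an automorphism $\Lambda$ of $\fk$, over a diffeomorphism of
the form $\mathrm{id}_S\times\lambda$. On $\fz_{\ell(0)}$ it restricts to
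parallel transport along $\ell$.

Let $x\in S$ and $v\in B\cap\cN_{(x,y)}(\fk)$. By Theorem \ref{cf} (iii) we
can write $\exp v=\partial(\sigma+\sigma')$ with $\sigma\in\pi_2(O,x)$ and
$\sigma'\in\pi_2(N,y)$. Apply the automorphism $\Lambda$ associated to the
$j$-th loop. Naturality of $\partial$ gives
$\exp(T_jv)=\partial(\sigma+\lambda_*\sigma')$, and hence
$$\exp(T_jv-v)=\partial(\lambda_*\sigma'-\sigma')\;.$$
The Lie algebra $\iso_y(\fh)$ is an ideal in $\iso_{(x,y)}(\fk)$, being the
kernel of $\pi$. So the induced homomorphism of simply connected Lie groups
is injective. Since $\lambda_*\sigma'-\sigma'\in\pi_2(N,y)$, naturality
shows that the last equation already holds for $\fh$. Thus
$T_jv-v\in\cN_y(\fh)$ for all $j$, and $v=0$ by (\ref{eq}).

Let $B'$ be the union of all parallel transports of $B$. It is an open
neighbourhood of the zero section of $\fz$. The automorphisms $\Lambda$
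preserve the monodromy groups of $\fk$, so $S\times B'$ contains no non-zero
element of these groups. By the remark after Corollary \ref{reduce}, the
same is true of the open subset $S\times(B'\cup(\fh\setminus\fz))$ of
$S\times\fh$. That corollary now shows that $\fk$ is integrable.
\eop

\Rem
In particular, thinness of $E(\fh)$ is not necessary for an individual
$\fh$. If $\fz$ is a flat line bundle with non-trivial holonomy over a
connected non-compact manifold $N$, then $\fh=TN\ltimes\fz$ is universally
integrable, although $E(\fh)=N$.

\begin{thebibliography}{99}
\small

\bibitem{AM}
R. Almeida, P. Molino, Suites d'Atiyah et feuilletages transversalement
complets. {\em C. R. Acad. Sci. Paris 300,} 1985, pp. 13--15.

\bibitem{B}
O. Brahic, Extensions of Lie brackets. {\em J. Geom. Phys. 60,} 2010,
pp. 352--374.

\bibitem{BZ}
O. Brahic, C. Zhu, Lie algebroid fibrations. {\em Adv. Math. 226,} 2011,
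pp. 3105--3135.

\bibitem{CF}
M. Crainic, R. L. Fernandes, Integrability of Lie brackets. {\em Ann. of
Math. 157,} 2003, pp. 575--620.

\bibitem{D}
P. Dazord, Groupo\"{\i}de d'holonomie et g\'eom\'etrie globale. {\em C. R.
Acad. Sci. Paris 324,} 1997, pp. 77--80.

\bibitem{De}
C. Debord, Holonomy groupoids of singular foliations. {\em J. Differential
Geom. 58,} 2001, pp. 467--500.

\bibitem{HM}
P. J. Higgins, K. C. H. Mackenzie, Algebraic constructions in the category
of Lie algebroids. {\em J. Algebra 129,} 1990, pp. 194--230.

\bibitem{Hi}
M. W. Hirsch, On imbedding differentiable manifolds in Euclidean space.
{\em Ann. of Math. 73,} 1961, pp. 566--571.

\bibitem{Ma}
P. Mattila, {\em Geometry of Sets and Measures in Euclidean Spaces.}
Cambridge University Press, 1995.

\bibitem{Me}
E. Meinrenken, On the integration of transitive Lie algebroids.
{\em arXiv:} 2007.07120.

\bibitem{MM}
I. Moerdijk, J. Mr\v{c}un, On integrability of infinitesimal actions.
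{\em Amer. J. Math. 124,} 2002, pp. 567--593. Numbering as in
{\em arXiv:} math/0006042.

\bibitem{N}
V. Nistor, Groupoids and the integration of Lie algebroids. {\em J. Math.
Soc. Japan 52,} 2000, pp. 847--868.

\bibitem{No}
S. P. Novikov, The topology of foliations. {\em Trudy Moskov. Mat.
Ob\v{s}\v{c}. 14,} 1965, pp. 248--278.

\end{thebibliography}

\end{document}
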